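\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\PT}{\operatorname{PT}}
\newcommand{\LAd}{\operatorname{LAd}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The presentation of pretzel monoids]{A short proof of the presentation theorem for pretzel monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heath, Kambites and Szak\'acs associated a monoid of birooted graphs, the \textit{pretzel monoid}, with every $X$-generated right cancellative monoid $C$. They proved that it is left adequate, and that it is presented as such by making idempotent all the words equal to $1$ in $C$. We give a short, self-contained proof of this theorem. The main tool is a graph whose vertices are the filters of the semilattice of idempotents of a left adequate monoid, and in which every path with idempotent label is closed.
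\end{abstract}

\maketitle

\section{Introduction}

\textit{Left adequate monoids} go back to Fountain \cite{fountain:pp,fountain:adequate}, and form a common generalisation of inverse monoids and right cancellative monoids. Part of their theory runs parallel to the geometric theory of inverse monoids. Munn's trees for free inverse monoids \cite{munn} have a counterpart in Kambites' description of free left adequate monoids by retracted trees \cite{kambites:free,kambites:freeleft}. The expansions of groups due to Margolis and Meakin \cite{mm} have a counterpart in the \textit{pretzel monoids} of Heath, Kambites and Szak\'acs \cite{hks}. For recent work on neighbouring classes, see \cite{ggw,heath}.

Let $C$ be an $X$-generated right cancellative monoid. A pretzel is made from an $X$-labelled birooted tree by repeatedly fusing the two ends of a path whose label equals $1$ in $C$, and then retracting. The main theorem of \cite{hks} states that the pretzels form a left adequate monoid $\PT(C;X)$, and that
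\[
\PT(C;X)\cong\LAd\langle X\mid w^+=w \text{ for all } w\in X^* \text{ with } [w]_C=1\rangle .
\]
The difficulty is that one fusion can make further fusions possible, between vertices which no directed path of the original tree connects. The proof in \cite{hks}, which is the only earlier one known to us, describes these pairs of vertices by \textit{constructable semiwalks} and puts the semiwalks into a standard form. It then shows that subtrees can be copied along them, and uses this to turn any tree into a tree of \textit{almost simple paths}.

The proof given here needs none of these steps, because it never asks which vertices are fused. From any left adequate monoid $M$ satisfying the relations we build a graph $\Gamma_M$ in which there is nothing left to fuse. A map from a tree into $\Gamma_M$ therefore survives all the fusions, and this shows that the pretzel of a tree determines the idempotent $a^+$, where $a$ is the value of the tree in $M$. An induction along the trunk then recovers $a$ itself. We assume only the elementary identities \eqref{eq:basic} and Zorn's lemma. In particular Kambites' theorem on free objects is not used, and comes out as a special case.

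Several ingredients have precedents. Building a graph from the filters of an algebra is the canonical model method of J\'onsson and Tarski \cite{jt}, which Kikot, Kurucz, Tanaka, Wolter and Zakharyaschev \cite{kktwz} developed for semilattices with monotone operators. The operators in our case come from the usual action of $M$ on its idempotents (see \cite{bgg}). What is particular to our argument is the choice of edges in \eqref{eq:edge}. Comparing graphs through the binary relations they define is familiar from \cite{cm} and, for trees like ours, from \cite{mclean}. The definitions are those of \cite{hks}, and several of our preliminary lemmas have counterparts there. We point these out as they arise and prove them afresh.

There are four further sections. Section~\ref{sec:leftad} fixes notation and proves the one algebraic lemma we need. Section~\ref{sec:idem} concerns the fusion of vertices. In Section~\ref{sec:pretzel} we show that pretzels form a left adequate monoid, and in Section~\ref{sec:pres} we construct $\Gamma_M$ and obtain the presentation.

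\section{Left Adequate Monoids}\label{sec:leftad}

\subsection{Left Adequacy}

Elements $a,b$ of a monoid $M$ are \textit{$\mathcal R^*$-related} if, for all $c,d\in M$, we have $ca=da$ exactly when $cb=db$. The monoid is \textit{left adequate} if its idempotents commute and each $a\in M$ is $\mathcal R^*$-related to an idempotent. That idempotent is then unique, and is written $a^+$. Morphisms and presentations of left adequate monoids are taken in the signature $(\cdot,{}^+,1)$.

The idempotents form a semilattice $E(M)$, ordered by $e\le f$ if $ef=e$. For $a,b\in M$ and $e\in E(M)$ we have the standard identities
\begin{equation}\label{eq:basic}
a^+a=a,\qquad e^+=e,\qquad (ab)^+=(ab^+)^+,\qquad (ab)^+\le a^+
\end{equation}
(see \cite[Proposition 2.1]{kambites:free}). They imply that $(ea)^+=ea^+$, that $ea=a$ whenever $a^+\le e$, and that $e\mapsto(ae)^+$ preserves the order on $E(M)$. We use these facts freely.

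\subsection{\texorpdfstring{$X$}{X}-graphs}

Fix a set $X$. By a \textit{digraph} we mean a directed graph, possibly infinite and with loops and multiple edges, whose edges are labelled by elements of $X$. A \textit{map} of digraphs preserves incidence, directions and labels. Paths are directed and may repeat vertices and edges, and a \textit{cycle} is a closed path.

An \textit{$X$-graph} is a finite digraph with a \textit{start} vertex and an \textit{end} vertex, in which every vertex can be reached from the start. It is an \textit{$X$-tree} if the underlying undirected graph is a tree, and then the path from start to end is its \textit{trunk}. A \textit{morphism} of $X$-graphs is a map preserving both start and end. We write $G\to H$ if a morphism from $G$ to $H$ exists.

A \textit{retraction} is an idempotent endomorphism. Passing to images of retractions for as long as possible turns an $X$-graph $G$ into its \textit{core} $\ol G$ \cite{hn}, and $G\to\ol G\to G$. Any endomorphism of $\ol G$ has an idempotent power, and so is an automorphism. Hence $\ol G$ is well defined up to isomorphism, and
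\begin{equation}\label{eq:core}
\ol G\cong\ol H\quad\text{if and only if}\quad G\to H\text{ and }H\to G .
\end{equation}

The $X$-graph $G\times H$ is formed by gluing the end of $G$ to the start of $H$, keeping the start of $G$ and the end of $H$. The $X$-graph $G^{(+)}$ is $G$ with its end moved to its start.

A \textit{term} is an element of the free monoid with a unary operation on $X$. Thus it is a finite, possibly empty, product of factors, each of which is a letter of $X$ or has the form $s^+$ for a term $s$. A term defines an $X$-tree: read a letter as a single edge from start to end, the empty product as a single vertex, and the two operations as $\times$ and $(+)$. By induction on the number of edges, every $X$-tree arises in this way. We use the same symbol for a term and its tree.

The trunk edges of a term $t$ are those of its factors which are letters, so choosing a trunk edge amounts to choosing a factorisation $t=t_0xt_1$ with $x\in X$. We write $\theta(t)\in X^*$ for the label of the trunk.

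\subsection{Inserting Idempotents}

The following lemma is the part of \cite[Lemma 2.4 and Theorem 2.5]{hks} that we need.

\begin{lem}\label{lem:insert}
Let $M$ be left adequate. If $a_1\cdots a_k$ and $e_0,\dots,e_k$ are idempotents of $M$, then so is $e_0a_1e_1\cdots a_ke_k$.
\end{lem}

\begin{proof}
Inserting one $e_i$ at a time, it suffices to show that $aeb$ is idempotent whenever $ab$ and $e$ are. We have $(aeb)^+=(aeb^+)^+\le(ab^+)^+=ab$, so $ab\cdot aeb=aeb$. Also $(baba)^2=b(ab)^3a=baba$, so $baba$ commutes with $e$. Therefore
\[
(aeb)^2=aeb\cdot ab\cdot aeb=ae(baba)eb=a(baba)eb=(ab)^2aeb=aeb.\qedhere
\]
\end{proof}

\section{Idempath Identification}\label{sec:idem}

From now on $C$ is a fixed $X$-generated right cancellative monoid, and
\[
W=\{w\in X^*\mid [w]_C=1\},
\]
where $[w]_C$ is the value of $w$ in $C$. The next lemma takes the place of \cite[Corollary 4.2]{hks}.

\begin{lem}\label{lem:group}
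There are a group $K$ and a monoid morphism $\kappa\colon X^*\to K$ with $\kappa^{-1}(1)=W$. In particular, $pq\in W$ implies $qp\in W$.
\end{lem}

\begin{proof}
If $ab=1$ in $C$ then $bab=b$, so $ba=1$. Hence every letter of a word in $W$ represents an element of the group of units $U$ of $C$. Let $K=U\times\mathbb Z$, and put $\kappa(x)=([x]_C,0)$ if $[x]_C\in U$ and $\kappa(x)=(1_C,1)$ otherwise.
\end{proof}

\subsection{Identified Graphs}

An \textit{idempath} is a path with label in $W$. A digraph is \textit{idempath identified}, or just \textit{identified}, if all its idempaths are closed. Given a finite digraph $G$, fuse the two ends of an idempath which is not closed, keeping all edges, and repeat. The number of vertices drops each time, so we arrive at an identified digraph $\wt G$. It has the same edges as $G$. If $G$ is an $X$-graph then so is $\wt G$, but the start and end play no part in the construction.

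\begin{lem}\label{lem:factor}
Every map from $G$ to an identified digraph factors through the quotient map from $G$ to $\wt G$. In particular, $\wt G$ does not depend on the choices made.
\end{lem}

\begin{proof}
A map into an identified digraph takes the same value at both ends of any idempath, so it factors through each fusion in turn. Given two outcomes of the construction, each quotient map thus factors through the other, so they fuse the same vertices.
\end{proof}

\subsection{Identification in Trees}

Let $T$ be an $X$-tree. We need three properties of $\wt T$, which are related to \cite[Lemma 3.8, Propositions 3.11 and 3.12]{hks}.

\begin{lem}\label{lem:cycles}
If $p$ and $q$ label paths in $\wt T$ with the same initial vertex and the same terminal vertex, then $\kappa(p)=\kappa(q)$. In particular, every cycle of $\wt T$ is an idempath.
\end{lem}

\begin{proof}
The digraph with vertex set $K$ and edges $g\xrightarrow{x}g\kappa(x)$ is identified and has the stated property. The tree $T$ maps into it, and hence so does $\wt T$.
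\end{proof}

\begin{lem}\label{lem:bridge}
Let $\eps$ be an edge of $T$ which lies on no cycle of $\wt T$, and let $T_0$ and $T_1$ be the components of $T$ with $\eps$ removed. Then $\wt T$ consists of disjoint copies of $\wt{T_0}$ and $\wt{T_1}$, joined by $\eps$.
\end{lem}

\begin{proof}
Performing first the fusions within $T_0$ and within $T_1$ gives the digraph described. No idempath of this digraph uses $\eps$, since it would become a cycle through $\eps$ in $\wt T$. So each idempath lies in $\wt{T_0}$ or $\wt{T_1}$ and is closed, and no fusions remain.
\end{proof}

\begin{lem}\label{lem:codet}
Paths in $\wt T$ with the same label and the same terminal vertex have the same initial vertex.
\end{lem}

\begin{proof}
It is enough to consider distinct edges $\eps,\eps'$ with the same label $x$ and the same terminal vertex $v$. At least one of them lies on a cycle. Indeed, if $\eps$ does not, apply Lemma~\ref{lem:bridge}, with $T_1$ the component into which $\eps$ points. Then $\eps'$ is an edge of $\wt{T_1}$, all of whose vertices are reachable from $v$, so $\eps'$ lies on a cycle.

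Suppose then that a cycle begins with $\eps'$. It is an idempath by Lemma~\ref{lem:cycles}. Replacing its first edge by $\eps$ gives an idempath from the initial vertex of $\eps$ to that of $\eps'$, so these vertices are equal.
\end{proof}

\section{Pretzel Monoids}\label{sec:pretzel}

The \textit{pretzel} of an $X$-graph $G$ is the isomorphism type $\pi(G)$ of $\ol{\wt G}$. The \textit{pretzel monoid} $\PT(C;X)$ is the set of pretzels of $X$-trees, with the operations
\[
PQ=\pi(P\times Q),\qquad P^+=\pi(P^{(+)}).
\]
We shall see in a moment that it is closed under these operations.

For an $X$-graph $G$ and a digraph $\Gamma$, let $\Gamma(G)$ be the set of pairs $(u,v)$ such that some map from $G$ to $\Gamma$ sends the start to $u$ and the end to $v$. This is a binary relation on the vertices of $\Gamma$. Clearly $\Gamma(G\times H)$ is the composite of $\Gamma(G)$ and $\Gamma(H)$, and $\Gamma(G^{(+)})$ is the identity relation on the domain of $\Gamma(G)$. Write $G\approx H$ if $\Gamma(G)=\Gamma(H)$ for every identified $\Gamma$. By what we have just said, $\approx$ is compatible with $\times$ and $(+)$.

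\begin{lem}\label{lem:equiv}
For $X$-graphs $G$ and $H$ we have $G\approx\ol G\approx\pi(G)$, and the following are equivalent:
\begin{enumerate}[label={(\roman*)}]
\item $G\approx H$;
\item $\wt G\to\wt H$ and $\wt H\to\wt G$;
\item $\pi(G)=\pi(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lem:factor} gives $G\approx\wt G$, and two $X$-graphs with morphisms in both directions define the same relations. This proves the first claim, and that (ii) implies (i). If (i) holds, then taking $\Gamma=\wt H$ gives $G\to\wt H$, and so $\wt G\to\wt H$. By symmetry (ii) holds. Finally, (ii) and (iii) are equivalent by \eqref{eq:core}.
\end{proof}

It follows that $\pi(s)\pi(t)=\pi(st)$ and $\pi(t)^+=\pi(t^+)$ for all terms $s,t$. Thus \textit{$\PT(C;X)$ is the quotient of the algebra of terms by the congruence $\approx$}. The lemma also shows that we get the same set of pretzels if, as in \cite{hks}, we start only from retracted trees.

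\begin{thm}\label{thm:adequate}
$\PT(C;X)$ is an $X$-generated left adequate monoid, with the operation ${}^+$ defined above. For a term $t$, the conditions $t^2\approx t$, $t\approx t^+$ and $\theta(t)\in W$ are equivalent.
\end{thm}

\begin{proof}
The laws $t^+t\approx t$, $t^+t^+\approx t^+$ and $s^+t^+\approx t^+s^+$ hold because they hold for binary relations. If $\theta(t)\in W$ and $\Gamma$ is identified, then $\Gamma(t)$ is contained in the identity relation. So $\theta(t)\in W$ implies $t\approx t^+$, which implies $t^2\approx t$. If $t^2\approx t$ then $t^2\to\wt t$, so both $\theta(t)^2$ and $\theta(t)$ label paths from start to end in $\wt t$, and $\theta(t)\in W$ by Lemma~\ref{lem:cycles}. This proves the second statement, and shows that idempotents commute.

It remains to show that $rt\approx st$ if and only if $rt^+\approx st^+$. The ``if'' part follows from $t^+t\approx t$. Suppose that $rt\approx st$, and take a morphism $\phi\colon\wt{rt}\to\wt{st}$. Let $u$ and $v$ be the images in $\wt{rt}$ and $\wt{st}$ of the vertices at which $t$ was glued on. In $\wt{st}$, the word $\theta(t)$ labels paths to the end from both $\phi(u)$ and $v$. So $\phi(u)=v$ by Lemma~\ref{lem:codet}. Moving the ends to $u$ and $v$ makes $\phi$ a morphism from $\wt{rt^+}$ to $\wt{st^+}$. By symmetry there is a morphism in the other direction, so $rt^+\approx st^+$.
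\end{proof}

\section{A Presentation}\label{sec:pres}

Let $M$ be any left adequate monoid, with a function $X\to M$ under which every word of $W$ has idempotent value. Write $E=E(M)$ and let $[t]$ be the value in $M$ of a term $t$. We omit the brackets around letters. By Lemma~\ref{lem:insert},
\begin{equation}\label{eq:trunk}
\theta(t)\in W\quad\text{implies}\quad[t]\in E .
\end{equation}
Our task is to show that $[t]$ depends only on the pretzel of $t$. We deal first with $[t]^+$.

A \textit{filter} is an upward closed submonoid $F$ of $E$, so that $ef\in F$ if and only if $e,f\in F$. Let $\Gamma_M$ be the digraph whose vertices are the filters, with an edge $F\xrightarrow{x}F'$ precisely when
\begin{equation}\label{eq:edge}
F'=\{e\in E\mid (xce)^+\in F\text{ for all }c\in F'\}.
\end{equation}

\begin{lem}\label{lem:closed}
The digraph $\Gamma_M$ is identified.
\end{lem}

\begin{proof}
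Consider a path $F_0\xrightarrow{x_1}F_1\xrightarrow{x_2}\cdots\xrightarrow{x_k}F_k$, and let $A$ be the non-empty set of all products $x_1c_1\cdots x_kc_k$ with $c_i\in F_i$. Applying \eqref{eq:edge} to each edge, from the last to the first, and using $(ab^+)^+=(ab)^+$, we find that for $e\in E$,
\[
e\in F_k\quad\text{if and only if}\quad (ae)^+\in F_0\text{ for all }a\in A .
\]
If the path is an idempath then $A\subseteq E$ by Lemma~\ref{lem:insert}. The right-hand side then says that $ae\in F_0$ for all $a\in A$, that is, that $A\subseteq F_0$ and $e\in F_0$. Taking $e=1$ shows that $A\subseteq F_0$, and hence $F_k=F_0$.
\end{proof}

\begin{lem}\label{lem:truth}
Let $t$ be a term, $F$ a filter and $e\in E$. Then $([t]e)^+\in F$ if and only if $(F,F')\in\Gamma_M(t)$ for some filter $F'$ containing $e$. In particular, $[t]^+\in F$ if and only if $F$ is in the domain of $\Gamma_M(t)$.
\end{lem}

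\begin{proof}
We use induction on $t$, the empty term being trivial.

Let $t=x$ be a letter. If $F\xrightarrow{x}F'$ and $e\in F'$, then $(xe)^+\in F$ by \eqref{eq:edge} with $c=1$. Conversely, suppose that $(xe)^+\in F$. Call a submonoid $N$ of $E$ \textit{admissible} if $(xc)^+\in F$ for all $c\in N$. As $x^+\ge(xe)^+$, the submonoid $\{1,e\}$ is admissible, and by Zorn's lemma it lies in a maximal admissible submonoid $F'$. Certainly $F'$ is contained in the right-hand side of \eqref{eq:edge}. If $f$ belongs to that right-hand side, then $F'\cup F'f$ is an admissible submonoid, so $f\in F'$. Thus \eqref{eq:edge} holds. Its right-hand side is upward closed, so $F'$ is a filter and $F\xrightarrow{x}F'$.

If $t=rs$, then $([t]e)^+=([r]([s]e)^+)^+$, and we apply the inductive hypothesis to $r$ and then to $s$. If $t=s^+$, then $([t]e)^+=[s]^+e$. By the inductive hypothesis this is in $F$ exactly when $e\in F$ and $F$ is in the domain of $\Gamma_M(s)$, as required.
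\end{proof}

\begin{cor}\label{cor:plus}
Let $s$ and $t$ be terms. If some map from $s$ to $\wt t$ preserves the start vertex, then $[t]^+\le[s]^+$.
\end{cor}

\begin{proof}
Let $F=\{e\in E\mid e\ge[t]^+\}$. By Lemma~\ref{lem:truth} there is a map from $t$ to $\Gamma_M$ sending the start to $F$. By Lemmas~\ref{lem:closed} and~\ref{lem:factor} it factors through $\wt t$. Hence $s$ also maps to $\Gamma_M$ with its start going to $F$, and $[s]^+\in F$ by Lemma~\ref{lem:truth}.
\end{proof}

\begin{thm}\label{thm:equal}
If $s$ and $t$ are terms with $s\approx t$, then $[s]=[t]$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:plus}, $[s]^+$ and $[t]^+$ are the same idempotent $g$. We use induction on the length of $\theta(t)$. If $\theta(t)$ is empty, then $\theta(s)\in W$ by Theorem~\ref{thm:adequate}. So $[s]$ and $[t]$ are idempotent by \eqref{eq:trunk}, and both equal $g$.

Otherwise write $t=t_0xt_1$ with $x\in X$ and $\theta(t_0)$ empty. Let $\eps$ be the trunk edge corresponding to this $x$, and note that it begins at the start vertex.

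\medskip
\noindent\textbf{\textit{Case 1: $\eps$ lies on a cycle of $\wt t$.}}
Let $xq$ be the label of a cycle beginning with $\eps$. Then $xq\in W$ by Lemma~\ref{lem:cycles}, so $\theta(qt_0x)=qx\in W$. By Theorem~\ref{thm:adequate} and \eqref{eq:trunk}, the terms $qt_0x$ and $(qt_0x)^+$ agree both modulo $\approx$ and in $M$. Hence the term $t'=(qt_0x)^+t_1$ satisfies $t'\approx qt\approx qs$ and $[t']=[qt]$. Its trunk is shorter than that of $t$, so $[qs]=[t']=[qt]$ by induction.

Since $xq$ can be read from the start of $\wt t$, Corollary~\ref{cor:plus} gives $g\le[xq]^+=[xq]$. Therefore
\[
[s]=[xq][s]=[xq][t]=[t].
\]

\noindent\textbf{\textit{Case 2: $\eps$ lies on no cycle of $\wt t$.}}
By Lemma~\ref{lem:bridge}, $\wt t=\wt{t_0}\times x\times\wt{t_1}$. Take morphisms $\phi\colon\wt s\to\wt t$ and $\psi\colon\wt t\to\wt s$. The trunk of $s$ is sent by $\phi$ to a path from start to end, which must traverse $\eps$. So $s=s_0xs_1$, where the trunk edge $\eps'$ corresponding to this $x$ has $\phi(\eps')=\eps$. Then $\eps'$ lies on no cycle of $\wt s$, and so $\wt s=\wt{s_0}\times x\times\wt{s_1}$.

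Let $u$ and $v$ be the terminal vertices of $\eps'$ and $\eps$, so that $\phi(u)=v$. In $\wt s$ the word $\theta(s_1)$ labels a path from $u$ to the end. Applying $\psi\phi$, we see that it also labels a path from $\psi(v)$ to the end. Thus $\psi(v)=u$ by Lemma~\ref{lem:codet}. Now $\wt{s_1}$ and $\wt{t_1}$ consist of everything reachable from $u$ and $v$ respectively, so $\phi$ and $\psi$ restrict to morphisms between them. Hence $s_1\approx t_1$, and $[s_1]=[t_1]$ by induction.

Finally, $\phi$ sends the trunk of $s_0$ to a cycle at the start of $\wt t$. So $[s_0]$ is idempotent, by Lemma~\ref{lem:cycles} and \eqref{eq:trunk}. It follows that $g=[s]^+=[s_0][xs_1]^+$, and so $[s]=g[xs_1]$. As $[t_0]$ is idempotent, we similarly have $[t]=g[xt_1]$. Hence $[s]=[t]$.
\end{proof}

We have arrived at the main theorem of \cite{hks}, which is Corollary 5.10 there.

\begin{cor}\label{cor:main}
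For every $X$-generated right cancellative monoid $C$,
\[
\PT(C;X)\cong\LAd\langle X\mid w^+=w \text{ for all } w\in X^* \text{ with } [w]_C=1\rangle .
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:adequate}, $\PT(C;X)$ is an $X$-generated left adequate monoid satisfying the relations. Let $M$ be any left adequate monoid with a function $X\to M$ satisfying them. By Theorem~\ref{thm:equal}, $\pi(t)\mapsto[t]$ is a well-defined morphism from $\PT(C;X)$ to $M$, and it is the only one which respects the generators. This is the universal property of the presentation.
\end{proof}

We finish with the consequences drawn in \cite{hks}. Regard $C$ as left adequate, with $c^+=1$ for all $c$. Corollary~\ref{cor:main} gives a surjective morphism $\pi(t)\mapsto[\theta(t)]_C$ from $\PT(C;X)$ to $C$. By Theorem~\ref{thm:adequate} it is \textit{idempotent-pure}, meaning that only idempotents are sent to $1$. If $M$ is any $X$-generated left adequate monoid with an idempotent-pure morphism to $C$ respecting the generators, then the words of $W$ are idempotent in $M$, so $M$ is a quotient of $\PT(C;X)$. Thus $\PT(C;X)$ is the free idempotent-pure expansion of $C$. Likewise, its maximal right cancellative image is the right cancellative monoid presented by the relations $w=1$ for $w\in W$.

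When $C=X^*$ no vertices are ever fused and the presentation has no non-trivial relations. In this case Corollary~\ref{cor:main} is Kambites' description of the free left adequate monoid \cite[Theorem 3.16]{kambites:freeleft}.

\begin{thebibliography}{99}

\bibitem{bgg} M.~J.~J. Branco, G.~M.~S. Gomes and V. Gould, \textit{Left adequate and left Ehresmann monoids}, Internat. J. Algebra Comput. \textbf{21} (2011), 1259--1284.

\bibitem{cm} A.~K. Chandra and P.~M. Merlin, \textit{Optimal implementation of conjunctive queries in relational data bases}, Proc. 9th ACM Symposium on Theory of Computing (1977), 77--90.

\bibitem{fountain:pp} J. Fountain, \textit{A class of right PP monoids}, Quart. J. Math. Oxford (2) \textbf{28} (1977), 285--300.

\bibitem{fountain:adequate} J. Fountain, \textit{Adequate semigroups}, Proc. Edinburgh Math. Soc. (2) \textbf{22} (1979), 113--125.

\bibitem{ggw} G.~M.~S. Gomes, V. Gould and Y. Wang, \textit{Left Ehresmann monoids with a proper basis}, arXiv:2601.22923 (2026).

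\bibitem{heath} D. Heath, \textit{Free left $h$-Ehresmann semigroups}, arXiv:2608.24657 (2026).

\bibitem{hks} D. Heath, M. Kambites and N. Szak\'acs, \textit{Pretzel monoids}, arXiv:2405.00589 (2024). Numbered references are to the arXiv version.

\bibitem{hn} P. Hell and J. Ne\v{s}et\v{r}il, \textit{The core of a graph}, Discrete Math. \textbf{109} (1992), 117--126.

\bibitem{jt} B. J\'onsson and A. Tarski, \textit{Boolean algebras with operators. Part I}, Amer. J. Math. \textbf{73} (1951), 891--939.

\bibitem{kambites:free} M. Kambites, \textit{Free adequate semigroups}, J. Aust. Math. Soc. \textbf{91} (2011), 365--390.

\bibitem{kambites:freeleft} M. Kambites, \textit{Retracts of trees and free left adequate semigroups}, Proc. Edinb. Math. Soc. (2) \textbf{54} (2011), 731--747.

\bibitem{kktwz} S. Kikot, A. Kurucz, Y. Tanaka, F. Wolter and M. Zakharyaschev, \textit{Kripke completeness of strictly positive modal logics over meet-semilattices with operators}, J. Symb. Log. \textbf{84} (2019), 533--588.

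\bibitem{mm} S.~W. Margolis and J.~C. Meakin, \textit{$E$-unitary inverse monoids and the Cayley graph of a group presentation}, J. Pure Appl. Algebra \textbf{58} (1989), 45--76.

\bibitem{mclean} B. McLean, \textit{Free Kleene algebras with domain}, arXiv:1907.10386 (2019).

\bibitem{munn} W.~D. Munn, \textit{Free inverse semigroups}, Proc. London Math. Soc. (3) \textbf{29} (1974), 385--404.

\end{thebibliography}

\end{document}
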